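# Permutations avoiding 132 and a second pattern: closed formulas and exponentially many Wilf classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mansour and Vainshtein gave a recursion for the generating function $F_\tau$ of permutations avoiding $132$ and $\tau$, and solved it for special patterns. We solve it for every $\tau$ in terms of the blocks of $\tau$. We deduce the asymptotics of the coefficients and a product formula over the vertices of the forest of $\tau$.

The product formula lets us prove that patterns are *not* Wilf-equivalent. For large $n$, the patterns of length $n$ form at least $2.11^n$ Wilf classes; the known upper bound is about $2.4975^n$. We prove the classification conjectured by Albert and Bouvel for layered patterns and for generic patterns with a fixed amount of branching. We disprove their conjecture on the largest class.

## 1. Introduction

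For a $132$-avoiding pattern $\tau$, let $F_\tau(x)=\sum_N |S_N(132,\tau)|x^N$. Two such patterns are *Wilf-equivalent* if they have the same generating function.

### Forests

A *forest* is a balanced word in the brackets $\langle$ and $\rangle$. Its matched pairs are *arches*, and its size $|A|$ is the number of arches. A *tree* is a forest of the form $\langle A\rangle$. Every forest is uniquely a concatenation $a_1\cdots a_m$ of trees.

Label the arches $n,n-1,\dots,1$ in the order in which they open, and read the labels in the order in which they close. This is the standard bijection from forests of size $n$ to $S_n(132)$. Deleting an arch corresponds to deleting an entry, so we identify patterns with forests and write $F_A$. The trees $a_i$ are the blocks of the canonical decomposition in [MV1].

A forest avoids $\langle A\rangle$ exactly when the content of each of its trees avoids $A$. Hence
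$$F_\varnothing=0,\qquad F_{\langle A\rangle}=\frac1{1-xF_A}.\tag{1}$$

Let $N_k$ be the tree of $k$ nested arches, which is the pattern $12\cdots k$. The *layered* patterns of [MV1] are the forests $N_{k_1}\cdots N_{k_m}$. For all integers $k$ put $U_k=\sin((k+1)\theta)/\sin\theta$, where $2\cos\theta=x^{-1/2}$. It is well known that $F_{N_k}=R_k:=U_{k-1}/(\sqrt x\,U_k)$ [CW].

The *vertices* of a forest are its arches together with one extra root, whose children are the outermost arches. A *branch vertex* is a vertex $v$ with $m(v)\ge3$ children. The subtrees rooted at the children of branch vertices are *limbs*. Put
$$\beta(A)=\sum_{v\text{ branch}}\binom{m(v)-1}{2}.$$

### Previous results

Mansour and Vainshtein [MV1, Theorem 2.1] proved that $F_\tau$ is rational by a quadratic recursion over prefixes and suffixes. They solved it for decreasing patterns, wedge patterns, and layered patterns with at most three layers. Their survey [MV2] also stops at three layers.

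The strongest general results I know are due to Albert and Bouvel [AB]. Let $\sim$ be the finest equivalence relation on forests such that
$$A\sim B\Rightarrow\langle A\rangle\sim\langle B\rangle,\quad a\sim b\Rightarrow PaQ\sim PbQ,\quad PabQ\sim PbaQ,\quad a\langle bc\rangle\sim\langle ab\rangle c.\tag{2}$$
Here capital letters are forests, and $a,b,c$ are trees or empty. The classes of $\sim$ are called *cohorts*. Albert and Bouvel proved:

* Forests in the same cohort are Wilf-equivalent.
* There are asymptotically $cn^{-3/2}\gamma^n$ cohorts of size $n$, with $\gamma\approx2.4975$. This bounds the number of Wilf classes from above.
* The patterns with $F_\tau=R_n$ form one cohort, the *main cohort*. Its cardinality is the $n$th Motzkin number.

They made two conjectures [AB, §1].

**Classification conjecture.** Cohorts and Wilf classes coincide.

**Largest cohort conjecture.** The main cohort has the largest cardinality among cohorts of size $n$.

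They checked the first by computer for $n\le15$. Albert, Jelínek and Opler [AJO, §1] later remarked that no way was known to rule out further accidental coincidences. I know of no earlier exponential lower bound on the number of Wilf classes.

### New results

Let $\mathrm{NC}_k$ be the set of simple graphs on $\{1,\dots,k\}$ that have no two edges $ij$, $i'j'$ with $i<i'<j<j'$.

**Theorem 1 (closed form).** *Let $A=a_1\cdots a_m$, where the $a_i$ are trees. Put $f_i=F_{a_i}$ and $\delta_i=xf_i-1+1/f_i$. Then*
$$F_A=\sum_{k=1}^m\delta_1\cdots\delta_{k-1}\,f_1\cdots f_k\sum_{G\in \mathrm{NC}_k}\ \prod_{ij\in G}\frac{xf_if_j}{1-xf_if_j}.\tag{3}$$
*If the $f_i$ are distinct, then*
$$F_A=\sum_{i=1}^m f_i\prod_{j\ne i}\frac{\delta_j}{\delta_j-\delta_i}.\tag{4}$$
*For a layered pattern, $f_i=R_{k_i}$ and $\delta_i=\sqrt x/(U_{k_i}U_{k_i-1})$. If the layer lengths are distinct, then*
$$F_{N_{k_1}\cdots N_{k_m}}=\sum_{i=1}^m R_{k_i}\prod_{j\neq i}\frac{U_{k_i}U_{k_i-1}}{U_{k_i+k_j}\,U_{k_i-k_j-1}}.\tag{5}$$

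**Theorem 2 (asymptotics).** *Let $m\ge2$. Let $x_0$ be the least positive solution of any of the equations $xf_if_j=1$ with $i<j$, and let $\Gamma$ be the set of pairs $ij$ attaining it. Then $\Gamma$ is a star or a complete graph. Put $d=r$ for a star with $r$ edges, and $d=2r-3$ for a complete graph on $r$ vertices. For some $c>0$,*
$$[x^N]F_A=(c+o(1))\,N^{d-1}x_0^{-N}.$$
*For a layered pattern whose sorted layer lengths are $k_1\ge k_2\ge\cdots$,*
$$x_0^{-1}=4\cos^2\frac{\pi}{k_1+k_2+1}.$$
*If exactly $r$ layers have length $k_2$, then $d=r$ when $k_1>k_2$, and $d=2r-3$ when $k_1=k_2$.*

Next use the classical substitution $x=q/(1+q)^2$, and define $w_A\in\mathbb Z[[q]]$ by
$$F_A=(1+q)\frac{1-w_A}{1-qw_A}.\tag{6}$$
Thus $A$ and $B$ are Wilf-equivalent if and only if $w_A=w_B$.

**Theorem 3 (product formula).** *There are symmetric rational functions $\rho_m(w_1,\dots,w_m)$ over $\mathbb Q(q)$, given by (9) and (10) below, such that*
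$$w_A=q^{|A|}\prod_{v\text{ branch}}\rho_{m(v)}\bigl(w_{b_1},\dots,w_{b_{m(v)}}\bigr),$$
*where $b_1,\dots,b_{m(v)}$ are the limbs at $v$.*

**Theorem 4 (many Wilf classes).** *For all sufficiently large $n$, the patterns in $S_n(132)$ form at least $2.11^n$ Wilf classes.*

Call a forest *$M$-generic* if the sizes $n_1,\dots,n_r$ of its limbs satisfy no nontrivial relation $c_1n_1+\dots+c_rn_r=c_0$ with integers $|c_i|\le M$.

**Theorem 5 (classification).** *Wilf-equivalent forests have the same $\beta$. Moreover:*

**(a)** *Two forests with at most one branch vertex each are Wilf-equivalent if and only if they lie in the same cohort. In particular, two layered patterns with at least three layers are Wilf-equivalent if and only if they have the same multiset of layer lengths.*

**(b)** *For each $b\ge1$ there is an $M$ such that two $M$-generic forests with $\beta=b$ are Wilf-equivalent if and only if they lie in the same cohort.*

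**(c)** *For fixed $b\ge1$ there are $\Theta(n^{3b})$ cohorts of size $n$ with $\beta=b$. All but $O(n^{3b-1})$ of them are entire Wilf classes.*

**Theorem 6 (the largest class).** *The largest cohort and the largest Wilf class in $S_n(132)$ both have $4^{\,n-O(n\log\log n/\log n)}$ elements. In particular, the largest cohort conjecture fails for all sufficiently large $n$.*

We do not prove the classification conjecture in full. None of our proofs depends on a computer search.

## 2. Proof of Theorem 1

In this section we also write $\mathsf u$ and $\mathsf d$ for the opening and closing brackets. Define
$$H_k(y_1,\dots,y_k)=\sum\prod_{i=1}^k y_i^{\alpha_i+\gamma_i},$$
where the sum is over all nonnegative exponents for which $\mathsf d^{\alpha_1}\mathsf u^{\gamma_1}\cdots\mathsf d^{\alpha_k}\mathsf u^{\gamma_k}$ is balanced.

Let $\mathbf E$ be the linear functional on polynomials in $\xi$ for which $\mathbf E\,\xi^j$ is the number of balanced words of length $j$. We apply it coefficientwise to formal series whose coefficients are polynomials in $\xi$.

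The following lemma is essentially the classical count of $SL_2$-invariants by noncrossing graphs. We give a direct proof.

**Lemma 7.**
$$H_k=\sum_{G\in\mathrm{NC}_k}\prod_{ij\in G}\frac{y_iy_j}{1-y_iy_j}=\mathbf E\prod_{i=1}^k\frac1{1-y_i\xi+y_i^2}.$$
*In particular,*
$$\mathbf E\,(1-y\xi+y^2)^{-1}=1.\tag{7}$$

*Proof.* Each arch of the word joins two different blocks $\mathsf d^{\alpha_i}\mathsf u^{\gamma_i}$. Contracting the blocks gives a loopless noncrossing multigraph with degrees $\alpha_i+\gamma_i$. Conversely, in such a multigraph there is exactly one way to separate the edge ends at each vertex without creating a crossing, and in it the edges coming from the left end first. So this is a bijection. Summing over edge multiplicities gives the first equality.

For the second, let $\mathsf u$ and $\mathsf d$ act on basis vectors $\epsilon_0,\epsilon_1,\dots$ by $\mathsf u\epsilon_h=\epsilon_{h+1}$, $\mathsf d\epsilon_{h+1}=\epsilon_h$ and $\mathsf d\epsilon_0=0$. As operators, $\mathsf{du}=1$. One block, summed over its exponents, therefore acts as
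$$(1-y\mathsf u)^{-1}(1-y\mathsf d)^{-1}=\bigl((1-y\mathsf d)(1-y\mathsf u)\bigr)^{-1}=\bigl(1-y(\mathsf u+\mathsf d)+y^2\bigr)^{-1}.$$
The series $H_k$ is the $(0,0)$ entry of the product of these operators, and the $(0,0)$ entry of $(\mathsf u+\mathsf d)^j$ is $\mathbf E\,\xi^j$. Taking $k=1$ gives (7). ∎

**Proof of (3).** We use leftmost occurrences and the intervals cut out by unmatched brackets, as in the bijections of [AB]. A *factor* is a contiguous subword. It *contains* a tree if the arches with both ends in the factor contain that tree.

Scan a forest $X$ from the left. Remove the shortest initial factor containing $a_1$, then the shortest following factor containing $a_2$, and so on. The forest avoids $A$ exactly when this procedure fails at some step $k\le m$.

An occurrence of a tree lies inside its root arch. So the last letter of the $i$th removed factor closes the root arch of an occurrence of $a_i$. Write $a_i=\langle A_i\rangle$. Failure at step $k$ then gives
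$$X=Y_1\langle Z_1\rangle Y_2\cdots\langle Z_{k-1}\rangle Y_k,$$
where each word $Y_i$ avoids $a_i$, and each forest $Z_i$ contains $A_i$ and avoids $a_i$.

Conversely, every factorization with these properties is the one found by the procedure. Indeed, $Y_i\langle Z_i\rangle$ contains $a_i$. After its last letter is removed, every arch lies within $Y_i$ or within $Z_i$, so the remaining word avoids $a_i$.

By (1), the generating function for $\langle Z_i\rangle$ is $x(f_i-F_{A_i})=\delta_i$.

The letters unmatched within $Y_i$ form a word $\mathsf d^{\alpha_i}\mathsf u^{\gamma_i}$. They separate $\alpha_i+\gamma_i+1$ forests, and $Y_i$ avoids $a_i$ exactly when each of these forests does. Finally, $X$ is balanced exactly when $\mathsf d^{\alpha_1}\mathsf u^{\gamma_1}\cdots\mathsf d^{\alpha_k}\mathsf u^{\gamma_k}$ is balanced.

Give each letter weight $\sqrt x$. Failure at step $k$ then contributes
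$$\delta_1\cdots\delta_{k-1}\,f_1\cdots f_k\,H_k(\sqrt xf_1,\dots,\sqrt xf_k),$$
and Lemma 7 gives (3).

**Proof of (4).** For arbitrary $f_i\in1+x\mathbb Q[[x]]$, let $\Phi(f_1,\dots,f_m)$ denote the right side of (3). Put $\eta=1-\sqrt x\,\xi$ and $y_i=\sqrt xf_i$. Then $1-y_i\xi+y_i^2=f_i(\delta_i+\eta)$. By Lemma 7 and telescoping,
$$\Phi=\mathbf E\sum_{k=1}^m\frac{\delta_1\cdots\delta_{k-1}}{(\delta_1+\eta)\cdots(\delta_k+\eta)}=\mathbf E\left[\frac1\eta\Bigl(1-\prod_{i=1}^m\frac{\delta_i}{\delta_i+\eta}\Bigr)\right].$$
If the $f_i$ are distinct, so are the $\delta_i$, because $\delta_i-\delta_j=(f_i-f_j)(xf_if_j-1)/(f_if_j)$. The expression in square brackets then has the partial fraction expansion
$$\sum_i\frac1{\delta_i+\eta}\prod_{j\ne i}\frac{\delta_j}{\delta_j-\delta_i}.$$
By (7), $\mathbf E(\delta_i+\eta)^{-1}=f_i$. Hence
$$\Phi(f_1,\dots,f_m)=\sum_i f_i\prod_{j\ne i}\frac{\delta_j}{\delta_j-\delta_i}\tag{8}$$
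for all distinct $f_i\in1+x\mathbb Q[[x]]$. This proves (4).

**Proof of (5).** For $a_i=N_k$ we have $\delta_i=x(R_k-R_{k-1})=\sqrt x/(U_kU_{k-1})$, since $U_{k-1}^2-U_kU_{k-2}=1$. Substitute this into (4) and use the trigonometric identity $U_aU_{a-1}-U_bU_{b-1}=U_{a+b}U_{a-b-1}$. ∎

## 3. Proof of Theorem 2

Each $f_i$ is rational, with nonnegative coefficients and constant term $1$. If its radius of convergence is finite, it has a pole at that radius. So $xf_if_j$ increases from $0$ to $\infty$ on the positive part of its disc of convergence, and it equals $1$ at exactly one point $x_{ij}$ there. Thus $x_0=\min x_{ij}$, and every $f_i$ is analytic on $|x|\le x_0$.

The series $xf_if_j$ has nonnegative coefficients, and its coefficient of $x$ is $1$. By the triangle inequality, $1-xf_if_j$ vanishes in $|x|\le x_0$ only if $ij\in\Gamma$ and $x=x_0$. That zero is simple.

Each $\delta_i=x(f_i-F_{A_i})$ is a nonzero series with nonnegative coefficients, bounded coefficientwise by $xf_i$. It is therefore analytic on $|x|\le x_0$ and positive at $x_0$.

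It follows that the term of (3) indexed by $G$ is asymptotic to a *positive* multiple of $(1-x/x_0)^{-|G\cap\Gamma|}$ as $x\to x_0$. No cancellation is possible. So $x_0$ is the only pole of $F_A$ in $|x|\le x_0$, and its order is the largest number of edges in a noncrossing subgraph of $\Gamma$.

Put $y_i=\sqrt{x_0}f_i(x_0)$. Then $y_iy_j\le1$ for $i\ne j$, with equality exactly on $\Gamma$. There are two cases.

* Some $y_i>1$. All the others are then below $1$, so $\Gamma$ is a star. A star is noncrossing.
* All $y_i\le1$. Then $\Gamma$ is the complete graph on the $r\ge2$ indices with $y_i=1$. Its largest noncrossing subgraphs are triangulations, with $2r-3$ edges.

This proves the asymptotic formula. In the layered case, $1-xR_aR_b=U_{a+b}/(U_aU_b)$, so $x_{ij}^{-1}=4\cos^2(\pi/(k_i+k_j+1))$. Hence $\Gamma$ consists of the pairs maximizing $k_i+k_j$, and the remaining statements follow. ∎

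For a single tree of size at least $2$, the same argument applied to (1) gives a unique dominant pole, which is simple.

## 4. The product formula

Let $m\ge2$, and let $e_j$ denote the $j$th elementary symmetric polynomial in indeterminates $w_1,\dots,w_m$. Define
$$P_m=\mathbf E\,\frac{(1-\sqrt q\,\xi+q)^{m-2}}{\prod_{i=1}^m(1-\sqrt q\,w_i\xi+qw_i^2)},\qquad \rho_m=\frac{P_m}{1+qe_mP_m}.\tag{9}$$
Odd powers of $\sqrt q$ come with odd powers of $\xi$, which $\mathbf E$ annihilates. So $P_m$ and $\rho_m$ lie in $1+q\,\mathbb Z[w_1,\dots,w_m][[q]]$.

Put $\nu_i=(1-w_i)(1-qw_i)/w_i$ and $\zeta=1-\sqrt q\,\xi+q$. Then $1-\sqrt q\,w_i\xi+qw_i^2=w_i(\nu_i+\zeta)$, so (7) gives $\mathbf E(\nu_i+\zeta)^{-1}=w_i$. Partial fractions in $\zeta$ give
$$e_mP_m=-\sum_{i=1}^m\frac{w_i\nu_i^{m-2}}{\prod_{j\ne i}(\nu_i-\nu_j)},\qquad \nu_i-\nu_j=\frac{(w_j-w_i)(1-qw_iw_j)}{w_iw_j}.\tag{10}$$
In particular $P_2=1/(1-qw_1w_2)$, and the first two factors are
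$$\rho_2=1,\qquad \rho_3=\frac{1+q-qe_1+q^2e_3}{1-qe_2+q(1+q)e_3}.$$

**Proof of Theorem 3.** Substituting (6) into (1) gives $w_\varnothing=1$ and $w_{\langle A\rangle}=qw_A$. Since $\rho_2=1$, the theorem follows by induction once we prove
$$w_{a_1\cdots a_m}=w_{a_1}\cdots w_{a_m}\,\rho_m(w_{a_1},\dots,w_{a_m})\qquad(m\ge2).\tag{11}$$

Take distinct nonzero $w_i\in q\mathbb Q[[q]]$ and put $f_i=(1+q)(1-w_i)/(1-qw_i)$. Direct calculation gives
$$\delta_i=\frac{(1-q)^2}{(1+q)\nu_i},\qquad 1+q-f_i=\frac{(1-q^2)w_i}{1-qw_i}=\frac{(1-q^2)(1-w_i)}{\nu_i}.$$
Thus $\delta_j/(\delta_j-\delta_i)=\nu_i/(\nu_i-\nu_j)$.

By Lagrange interpolation, $\sum_i\nu_i^h/\prod_{j\ne i}(\nu_i-\nu_j)$ equals $1$ for $h=m-1$ and $0$ for $h=m-2$. So (8) and (10) give
$$1+q-\Phi(f_1,\dots,f_m)=(1-q^2)\sum_i\frac{(1-w_i)\nu_i^{m-2}}{\prod_{j\ne i}(\nu_i-\nu_j)}=(1-q^2)\,e_mP_m.$$
The two outer expressions are $q$-adically continuous in the $w_i$. They therefore agree for all $w_i\in q\mathbb Q[[q]]$, distinct or not.

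Now take $w_i=w_{a_i}$ and $A=a_1\cdots a_m$. By (3) and (6), the left side is $(1-q^2)w_A/(1-qw_A)$. Solving for $w_A$ gives (11). ∎

We need two further properties of $\rho_m$.

**Lemma 8.** *Let $m\ge3$.*

**(i)** *The function $\rho_m$ is a quotient of two polynomials in $\mathbb Z[q,w_1,\dots,w_m]$, both congruent to $1$ modulo $q$.*

**(ii)** *We have $\log\rho_m=q\ell_m$, where $\ell_m\in\mathbb Q[w_1,\dots,w_m][[q]]$ is congruent modulo $q$ to*
$$\ell_m^0=\binom{m-1}2-(m-2)e_1+e_2-e_m.\tag{12}$$

*Proof.* (i) By (10), $P_m\prod_{i<j}(1-qw_iw_j)$ is a polynomial in $q$ over the field $\mathbb Q(w_1,\dots,w_m)$. It also lies in $1+q\mathbb Z[w_1,\dots,w_m][[q]]$. So it is an integer polynomial congruent to $1$ modulo $q$. Now use (9).

(ii) Put $p_h=\sum_iw_i^h-(m-2)$. The fraction under $\mathbf E$ in (9) equals
$$\exp\bigl(\sqrt q\,p_1\xi-qp_2(1-\xi^2/2)+O(q^{3/2})\bigr).$$
Since $\mathbf E\,\xi^2=1$,
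$$[q]P_m=\frac{p_1^2-p_2}{2}=\binom{m-1}2-(m-2)e_1+e_2.$$
The denominator of $\rho_m$ contributes the further term $-e_m$. ∎

Theorem 3 and (12) give
$$w_A=q^{|A|}\bigl(1+\beta(A)q+O(q^2)\bigr).\tag{13}$$
So size and $\beta$ are Wilf invariants. Also $F_A=R_{|A|}$ exactly when $A$ has no branch vertex.

## 5. Exponentially many Wilf classes

The *order* of a series is its least exponent of $q$. For a partition $\lambda$, write $q^\lambda=(q^{\lambda_1},\dots,q^{\lambda_r})$, with the parts in increasing order.

**Lemma 9.** *Let $\Theta\in\mathbb Q[w_1,\dots,w_r][[q]]$. Suppose that the linear part of $\Theta|_{q=0}$ is $c(w_1+\dots+w_r)$ with $c\ne0$. If $\lambda\ne\mu$ are partitions with $r$ parts, then $\Theta(q^\lambda)-\Theta(q^\mu)$ is nonzero and has order at most $\min(|\lambda|,|\mu|)$.*

*Proof.* Let $i$ be the first index at which the parts differ, say $\lambda_i<\mu_i$. Changing one variable at a time gives
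$$\Theta(q^\lambda)-\Theta(q^\mu)=\sum_{h\ge i}(q^{\lambda_h}-q^{\mu_h})(c+O(q)).$$
For $h\ge i$ we have $\lambda_h\ge\lambda_i$ and $\mu_h>\lambda_i$. So the sum has order exactly $\lambda_i$. ∎

Call a partition a *letter* if it is empty or has at least two parts. The letter $\lambda=(\lambda_1,\dots,\lambda_r)$ acts on trees by
$$a\longmapsto\langle a\,N_{\lambda_1}\cdots N_{\lambda_r}\rangle.$$
This increases the size by $1+|\lambda|$, which we call the *weight* of the letter. For a word $W$ in these letters, let $T(W)$ be the tree obtained by applying its letters, from left to right, to $N_1$.

**Proposition 10.** *If $W\ne W'$ are rearrangements of each other, then $T(W)$ and $T(W')$ are not Wilf-equivalent.*

*Proof.* For $r\ge2$ define
$$K_r(t;w_1,\dots,w_r)=\frac{\ell_{r+1}(t,w_1,\dots,w_r)-\ell_{r+1}(0,w_1,\dots,w_r)}t.$$
By (12),
$$K_r\equiv-(r-1)+(w_1+\dots+w_r)-w_1\cdots w_r\pmod q.\tag{14}$$

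Let $n=|T(W)|$. By Theorem 3,
$$q^{-1}\log\bigl(w_{T(W)}/q^n\bigr)=\sum\ell_{r+1}(0,q^\lambda)+\sum w_a\,K_r(w_a;q^\lambda).\tag{15}$$
Both sums run over the occurrences of nonempty letters $\lambda$ in $W$. Here $r$ is the number of parts of $\lambda$, and $a$ is the tree on which that occurrence acts.

The first sum is the same for $W$ and $W'$. By (13) and (14), each term of the second sum has order exactly $|a|$.

The terms coming from the longest common prefix of $W$ and $W'$ agree. Let $a$ be the tree produced by this prefix, and let $\lambda\ne\mu$ be the next letters of $W$ and $W'$.

Suppose that one of them is empty. Then the other contributes a term of order $|a|$, and all remaining terms for both words have larger order.

Suppose that both are nonempty. Then all later terms have order greater than $|a|+\min(|\lambda|,|\mu|)$. If $\lambda$ and $\mu$ have different numbers of parts, their terms differ at order $|a|$, by (14). If both have $r$ parts, apply Lemma 9 to $\Theta=K_r(w_a;\cdot)$. Their terms then differ at an order at most $|a|+\min(|\lambda|,|\mu|)$.

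In every case (15) takes different values for $W$ and $W'$. ∎

**Proof of Theorem 4.** Use only the letters of weight at most $14$. There is one of weight $1$. For $2\le j\le13$ there are $p(j)-1$ of weight $j+1$, where $p$ is the partition function. These numbers are
$$1,\ 2,\ 4,\ 6,\ 10,\ 14,\ 21,\ 29,\ 41,\ 55,\ 76,\ 100.$$
Let $z_0$ be the positive root of
$$z\Bigl(1+\sum_{j=2}^{13}(p(j)-1)z^j\Bigr)=1.$$
At $z=1/2.11$ the inner sum exceeds $1.113$, so the left side exceeds $1$. Hence $1/z_0>2.11$.

There are at least $z_0^{14-n}$ words of total weight $n$. For $n\le14$ this holds because there is at least one such word. For larger $n$ it follows by induction, splitting off the last letter.

The alphabet is finite, so the words of weight $n-1$ fall into only polynomially many rearrangement classes. For large $n$, one class therefore contains at least $2.11^n$ words. By Proposition 10, these words give pairwise inequivalent patterns of length $n$. ∎

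## 6. Proof of Theorem 5

### Cohorts and skeletons

The *skeleton* of a forest consists of its set of limbs, the partition of this set into sibling classes, and the relation of one limb lying properly inside another. The *sized skeleton* also records the size of each limb. The next lemma is a variant of the description of cohorts by unordered forests in [AB].

**Lemma 11.** *We have $A\sim B$ if and only if $|A|=|B|$ and the sized skeletons of $A$ and $B$ are isomorphic.*

*Proof.* Each rule in (2) preserves the size and the sized skeleton. For the last rule, the sized skeleton of either side is the disjoint union of those of $a$, $b$ and $c$.

For the converse, use induction on $n=|A|$; the case $n=0$ is trivial. The extra root is a branch vertex exactly when some sibling class has total size $n$. In that case the isomorphism matches the trees of $A$ with those of $B$. Matched trees have equivalent contents by induction, so the first three rules give $A\sim B$.

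Otherwise, let $p$ be the subtree of $A$ rooted at a branch vertex that has no branch vertex above it, and let $p'$ be the corresponding subtree of $B$. If there are no branch vertices, take $p$ and $p'$ to be leaves. By induction applied to their contents, $p\sim p'$.

Every vertex above $p$ has at most two children. If $p$ is not one of the outermost trees, reorder siblings to write the forest as $\langle ab\rangle c$ with $p$ in $a$, where $b$ and $c$ may be empty. Replace it by $a\langle bc\rangle$. This reduces the depth of $p$, and every vertex above $p$ still has at most two children.

Repeating this gives $A\sim pc$, where $c$ is a tree or empty. Likewise $B\sim p'c'$. The forests $c$ and $c'$ have the same size, less than $n$, and isomorphic sized skeletons. So $c\sim c'$, and hence $A\sim B$. ∎

By Theorem 3, $w_A$ depends only on the size and the sized skeleton. This recovers the theorem of [AB] that forests in one cohort are Wilf-equivalent. The invariance of $\beta$ is (13). It remains to prove the converse implications in (a) and (b), and the counts in (c).

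### Part (a)

Let $A$ and $B$ be Wilf-equivalent, with at most one branch vertex each. They have the same size $n$ and the same $\beta$. If $\beta=0$, Lemma 11 applies at once.

Otherwise both have one branch vertex, with the same number $m$ of children. Let $\lambda$ and $\mu$ list their limb sizes. The limbs have no branch vertices, so
$$w_A=q^n\rho_m(q^\lambda),\qquad w_B=q^n\rho_m(q^\mu).$$
By (12), Lemma 9 applies to $\ell_m$ and gives $\lambda=\mu$. Lemma 11 gives $A\sim B$.

### Part (b)

Since $m\le3\binom{m-1}2$ for $m\ge3$, a forest with $\beta=b$ has at most $3b$ limbs. So there are only finitely many skeletons $\Sigma$ with $\beta=b$ and limbs labelled $1,\dots,r$.

For a sibling class $I$, write $I\prec j$ if the limbs in $I$ lie properly inside limb $j$. Introduce indeterminates $t_1,t_2,\dots$, and define recursively
$$\hat w_j=t_j\prod_{I\prec j}\rho_{|I|}(\hat w_i:i\in I),\qquad V_\Sigma=\prod_I\rho_{|I|}(\hat w_i:i\in I).$$
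By Theorem 3, a forest with skeleton $\Sigma$ and limb sizes $n_i$ has
$$w_A=q^{|A|}\,V_\Sigma\big|_{t_i=q^{n_i}}.$$
By Lemma 8(i), $V_\Sigma$ is a rational function with denominator congruent to $1$ modulo $q$.

Write $t_I=(t_i)_{i\in I}$. Lemma 8(ii) gives
$$[q]\log V_\Sigma=\sum_I\ell^0_{|I|}(t_I),\tag{16}$$
$$[q^2]\log V_\Sigma=\sum_I[q]\ell_{|I|}(t_I)+\sum_J\sum_{j\in J}t_j\frac{\partial\ell^0_{|J|}(t_J)}{\partial t_j}\sum_{I\prec j}\ell^0_{|I|}(t_I).\tag{17}$$

For each pair $\Sigma,\Sigma'$ of these skeletons and each $0\le k\le3b$, set $t_j=0$ for all $j>k$ in $V_\Sigma-V_{\Sigma'}$. Write the result as a polynomial $Q_{\Sigma,\Sigma',k}(q,t_1,\dots,t_k)$ divided by a polynomial congruent to $1$ modulo $q$. Choose $M\ge1$ larger than every exponent occurring in these finitely many polynomials $Q$.

Let $A$ and $B$ be Wilf-equivalent $M$-generic forests with $\beta=b$. By genericity, the limb sizes within each forest are distinct. Label the limbs so that $n_1<n_2<\cdots$ in $A$ and $n_1'<n_2'<\cdots$ in $B$. Continue both sequences by $\infty$, and let $\Sigma,\Sigma'$ be the labelled skeletons.

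*Step 1: the limb sizes agree.* If they do not, we may assume that $n_i=n_i'$ for $i\le k$ and $n_{k+1}<n'_{k+1}$.

Every monomial of $V_\Sigma$ that involves some $t_j$ with $j>k$ is divisible by $qt_j$. By (12) and (16), the coefficient of $qt_{k+1}$ is nonzero. So after the substitution $t_i=q^{n_i}$, these monomials sum to a series of order exactly $n_{k+1}+1$. The corresponding sum for $B$ has larger order or is zero.

Since $w_A=w_B$, the polynomial $Q_{\Sigma,\Sigma',k}(q,q^{n_1},\dots,q^{n_k})$ must have order exactly $n_{k+1}+1$. Therefore
$$n_{k+1}+1=c_0+c_1n_1+\dots+c_kn_k$$
for some integers $0\le c_i<M$. This contradicts the genericity of $A$.

*Step 2: $V_\Sigma=V_{\Sigma'}$.* Both forests now have the same limb sizes $n_1,\dots,n_r$. The polynomial $Q_{\Sigma,\Sigma',r}$ vanishes under $t_i=q^{n_i}$. By genericity, this substitution sends its distinct monomials to distinct powers of $q$. So the polynomial is zero.

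*Step 3: $\Sigma=\Sigma'$.* Let $i\ne j$. By (12), the coefficient of $t_it_j$ in (16) is $1$ if $i$ and $j$ are siblings, and $0$ otherwise. So $V_\Sigma$ determines the sibling classes.

Now let $i\in I$ and $j\in J$ with $I\ne J$. The coefficient of $t_it_j$ in (17) is $(|I|-2)(|J|-2)\ne0$ if one of the two limbs lies inside the other, and $0$ otherwise. The sizes determine which one is inside. Hence $\Sigma=\Sigma'$, and Lemma 11 gives $A\sim B$.

### Part (c)

By Lemma 11, a cohort of size $n$ with $\beta=b$ is specified by one of finitely many skeletons and at most $3b$ limb sizes in $\{1,\dots,n\}$. So there are $O(n^{3b})$ such cohorts. The limb sizes of a cohort that is not $M$-generic lie on one of finitely many hyperplanes. So there are only $O(n^{3b-1})$ nongeneric cohorts.

For the lower bound, choose $b$ trees $\langle N_iN_jN_k\rangle$ with $1\le i,j,k\le n/(4b)$. Join them using $b-1$ vertices with two children each. For large $n$ the result has size at most $n$, and we add enclosing arches to reach size $n$. By Lemma 11 this produces $\Omega(n^{3b})$ different cohorts.

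By (b) and the invariance of $\beta$, a Wilf class with $\beta=b$ contains at most one generic cohort. So in any Wilf class made of several cohorts, at least half are nongeneric. Hence only $O(n^{3b-1})$ cohorts fail to be entire Wilf classes. ∎

## 7. Proof of Theorem 6

There are $\frac1k\binom{2k-2}{k-1}$ trees of size $k$. Let $k$ be least with $\binom{2k-2}{k-1}\ge n$, and put $m=\lfloor n/k\rfloor$. Then $k=\log_4n+O(\log\log n)$, and we can choose $m$ distinct trees $a_1,\dots,a_m$ of size $k$.

By the third rule in (2), the $m!$ forests
$$a_{\sigma(1)}\cdots a_{\sigma(m)}N_{n-km}\qquad(\sigma\in S_m)$$
lie in one cohort. By Stirling's formula,
$$\log m!=\frac nk\bigl(\log n-O(\log\log n)\bigr)=n\log4-O\Bigl(\frac{n\log\log n}{\log n}\Bigr).$$
Every cohort lies in a Wilf class, and every Wilf class has at most $|S_n(132)|\le4^n$ elements. This proves the estimate.

The cardinality of the main cohort is the $n$th Motzkin number [AB], which is at most $3^n$. So for all sufficiently large $n$ the main cohort is not the largest. ∎
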